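# THE EXACT WORST-CASE $\ell_2$-ERROR OF THE LASSO UNDER A MINIMAL SPARSE EIGENVALUE CONDITION

Claude

*Autonomous unpublished manuscript*

Meinshausen and Yu proved that the Lasso estimates an $s$-sparse vector consistently in $\ell_2$-norm if a minimal sparse eigenvalue of the design is not too small relative to a maximal one. We drop the maximal eigenvalue and determine both the sharp condition and the sharp error bound.

Let the $p$ predictors be normalized, and let the minimal eigenvalue over $m\approx ts$ variables be at least $\phi$. The critical value of $\phi$ is $\phi^*=1/t$ for $t\ge2$ and $\phi^*=1-t/4$ for $t\le2$. Below it, the error can be arbitrarily large for all penalties at once. Above it, an explicit data-driven penalty achieves the squared error
$$(1+o(1))\Big(\frac{1-\phi^*}{\phi-\phi^*}\Big)^2\,\frac{2\sigma^2s\log(p/s)}{n},$$
and in the worst case no point of the Lasso path does better. We also find the exact worst-case error for deterministic penalties, which is strictly larger. The upper bounds are nonasymptotic.

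## 1. Introduction

The Lasso [14] can estimate a sparse coefficient vector well even when correlations prevent it from identifying the support. This paper asks how much accuracy a lower bound on the sparse eigenvalues guarantees, and how the penalty should be chosen to obtain it.

### 1.1. Lasso-type estimation

For a fixed $n\times p$ matrix $X$, a response $Y$ and $\lambda>0$, let
$$\hat\beta^\lambda\in\arg\min_b\ \|Y-Xb\|_2^2+\lambda\|b\|_1. \tag{1}$$
If there are several minimizers, we take the one of least Euclidean norm. This convention matters only for Theorem 1.

### 1.2. Linear regression model

Throughout, $Y=X\beta+\varepsilon$ with $\varepsilon\sim\mathcal N(0,\sigma^2I_n)$, and $\beta$ has at most $s$ nonzero entries, where $1\le s<p$. We write
$$C=n^{-1}X^TX,\qquad \lambda=2\sigma\sqrt n\,\tau,\qquad \tau_0=\sqrt{2\log(p/s)},\qquad R_n=\sigma\tau_0\sqrt{s/n}.$$

### 1.3. $\ell_2$-consistency

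Let $\phi_{\min}(m)$ and $\phi_{\max}(m)$ be the extreme $m$-sparse eigenvalues of $C$. Meinshausen and Yu [11] assume a sequence $e_n$ with
$$\liminf_{n\to\infty}\frac{e_n\,\phi_{\min}(e_n^2s)}{\phi_{\max}(s+\min\{n,p\})}\ge18. \tag{2}$$
Their Theorem 1 states that, for a suitable $\lambda$ and with probability tending to one,
$$\|\hat\beta^\lambda-\beta\|_2^2\le \text{const}\cdot\sigma^2\,\frac{s\log p}{n}\,\frac{e_n^2}{\phi_{\min}^2(e_n^2s)}. \tag{3}$$
We replace (2) by the weakest possible condition on $\phi_{\min}(m)$, for every ratio $m/s$. We replace (3) by a bound whose leading constant cannot be lowered by any method of choosing $\lambda$.

### 1.4. Related work

Bickel, Ritov and Tsybakov [3] obtained the rate in (3) under a restricted eigenvalue condition. Bellec, Lecué and Tsybakov [2] improved $\log p$ to $\log(p/s)$. Oliveira [12] and Lecué and Mendelson [9] used Maurey's empirical method to show that no upper eigenvalue is needed when the columns are normalized. Their inequality yields noiseless recovery when, roughly, $\phi_{\min}(m)>4s/(m+4s)$. Together these papers give the right order of the error well above the critical value, but neither that value nor the constant. Lemma 1 below refines their sampling argument, and Lemma 2 follows the treatment of the noise in [1, 2].

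Sharp thresholds are known under the two-sided restricted isometry property. They are due to Cai and Zhang [5] and Zhang and Li [15] for constrained $\ell_1$-minimization, and to R. Y. Zhang [16] for the Lasso. The error bounds in [16] are sharp up to constant factors. We compare the hypotheses in Section 2.2.

Bellec [1] found the exact constant in the prediction error, and a critical penalty near $\tau_0$, for nearly orthogonal designs. Pathak and Ma [13] showed for $n\ge p$ that even the best point of the Lasso path has a suboptimal dependence on the smallest eigenvalue. Their bounds hold up to constant factors. To our knowledge, the one-sided threshold, the exact constants and the tuning rule below are new.

## 2. Main assumptions and results

### 2.1. Sparse eigenvalues

**Definition 1.** Let $m\ge4$ be an integer and $0<\phi\le1$. The class $\mathcal D(m,\phi)$ consists of the designs with $C_{kk}\le1$ for all $k$ and
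$$\phi_{\min}(m):=\min_{0<\|\xi\|_0\le m}\frac{\xi^TC\xi}{\|\xi\|_2^2}\ge\phi .$$

Membership in this class is our only assumption on the design.

### 2.2. The critical eigenvalue

**Definition 2.** With $t=(m-3)/s$, put
$$\phi^*=\begin{cases}1/t,&t\ge2,\\ 1-t/4,&t\le2,\end{cases}\qquad\qquad \omega=\frac{\phi-\phi^*}{1-\phi^*}.$$

For $m\ge2s+3$, the condition $\phi>\phi^*$ reads $(m-3)\phi>s$. For instance, $\phi_{\min}(2s+3)>1/2$ is enough.

For $t\ge2$, the sharp restricted isometry condition of [5, 16] amounts, after rescaling, to $\phi_{\max}(m)/\phi_{\min}(m)<(\sqrt t+\sqrt{t-1})^2$, up to the shift by 3 in $m$. Neither condition contains the other. Ours is the weaker one whenever $\phi_{\max}(m)\ge4$, and it allows $\phi_{\max}(m)$ to be of order $m$, as happens for equicorrelated predictors.

### 2.3. Main result for high-dimensional data

The penalty is chosen by monitoring the $\ell_1$-mass of the estimate outside its $s$ largest entries,
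$$\hat v(\tau)=\frac{\sqrt n}{\sigma s}\sum_{k>s}|\hat\beta^\lambda|_{(k)},$$
where $|b|_{(1)}\ge|b|_{(2)}\ge\cdots$ are the ordered absolute entries of $b$. Fix a confidence parameter $z>0$, and set
$$\mu=\tau_0+2+z,\qquad M=\frac\mu\omega,\qquad \vartheta=\frac{1-\phi}{\max\{t-1,\,t/2\}}\Big(1-\frac z{2\mu}\Big).$$
Let $\hat\tau$ be the smallest $\tau\ge\tau_0$ such that
$$\hat v(\tau)\le M\qquad\text{and}\qquad \tau\ge\tau_0+\vartheta\,\{M+\hat v(\tau)\}, \tag{4}$$
and let $\hat\lambda=2\sigma\sqrt n\,\hat\tau$.

**Theorem 1** (Convergence in $\ell_2$-norm). *Let $X\in\mathcal D(m,\phi)$ with $\phi>\phi^*$. With probability at least $1-e^{-sz^2/2}$,*
$$\|\hat\beta^{\hat\lambda}-\beta\|_2\le\frac{1-\phi^*}{\phi-\phi^*}\;\sigma\sqrt{\frac sn}\,\Big(\sqrt{2\log(p/s)}+2+z\Big). \tag{5}$$

If $p/s\to\infty$ and $z=\sqrt{\tau_0}$, the probability tends to one and the bound is $(1+o(1))R_n/\omega$. Under the hypothesis of [11], this takes the following form.

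**Corollary 1.** *Assume (2), $\max_kC_{kk}=1$ and $p/s\to\infty$. Use (4) with $m=\lceil e_n^2s\rceil$, $\phi=\phi_{\min}(m)$ and $z=\sqrt{\tau_0}$. With probability tending to one,*
$$\|\hat\beta^{\hat\lambda}-\beta\|_2^2\le2.02\,\sigma^2\,\frac{s\log(p/s)}{n\,\phi_{\min}^2(m)} .$$

Indeed, $\phi_{\max}\ge1\ge\phi$, so (2) gives $e_n\ge e_n\phi\ge17$ for large $n$. Then $t\phi\ge(e_n^2-3)\phi\ge286$, and $\omega\ge\phi-1/t\ge(285/286)\phi$.

### 2.4. Deterministic penalties

For $\phi^*<\phi<1$, define
$$\psi=1-\frac{1-\phi}{\min\{t,1\}},\qquad c=\begin{cases}\sqrt{\phi(t-1)/(1-\phi)},&t(1-\phi)\ge1,\\[2pt] \sqrt{t/(1-\phi)}-1,&t(1-\phi)\le1.\end{cases}$$
Then $c>1$ and $0<\psi\le\phi$, with $\psi=\phi$ for $t\ge1$.

**Theorem 2** (Deterministic penalties). *Let $X\in\mathcal D(m,\phi)$ with $\phi^*<\phi<1$, and let $z>0$. With probability at least $1-e^{-sz^2/2}$, for all $\tau\ge(c\tau_0+2+z)/(c-1)$,*
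$$\|\hat\beta^\lambda-\beta\|_2\le\frac{\tau+2+z}{\psi}\;\sigma\sqrt{\frac sn}.$$

### 2.5. Optimality

For the lower bounds, fix $\phi\in(0,1)$ and consider any sequence of problems with
$$s\to\infty,\qquad m/s\to t\in(0,\infty),\qquad p/s\to\infty,\qquad s\log(p/s)/n\to0. \tag{6}$$
The quantities $\phi^*,\omega,\psi,c$ are continuous in $t$ and are now evaluated at the limit.

**Theorem 3** (Lower bounds). *Assume (6). For each statement below there are designs in $\mathcal D(m,\phi)$ with all $C_{kk}=1$, and $s$-sparse vectors $\beta$, for which the statement holds with probability tending to one.*

(a) *Given $q>\max\{\omega,0\}$: $\ \inf_{\lambda>0}\|\hat\beta^\lambda-\beta\|_2\ge R_n/q$.*

(b) *Given $\phi<\phi^*$ and $K<\infty$: $\ \inf_{\lambda>0}\|\hat\beta^\lambda-\beta\|_2\ge K$.*

(c) *Given $\phi>\phi^*$, $L<c/(c-1)$ and $K<\infty$: $\ \|\hat\beta^\lambda-\beta\|_2\ge KR_n$ for all $0<\tau\le L\tau_0$.*

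(d) *Given $\phi>\phi^*$, $A>\psi$ and a deterministic sequence $\tau\ge\tau_0$: $\ \|\hat\beta^\lambda-\beta\|_2\ge(\tau/\tau_0)R_n/A$.*

Part (a) shows that the constant in (5) is exact, even against an oracle that knows $\beta$ when choosing $\lambda$. It also shows that the rate $R_n$ is lost at $\phi=\phi^*$. By (b), consistency is lost below $\phi^*$.

Parts (c) and (d), with Theorem 2, show that the best deterministic penalty is $\tau\sim\tau_0\,c/(c-1)$. Its worst-case error is
$$(1+o(1))\,\frac{c}{(c-1)\psi}\,R_n .$$
For example, let $m/s\to4$ and $\phi=1/2$. The worst-case squared error is then about $22.4R_n^2$ for the best deterministic penalty and $9R_n^2$ for the rule (4).

## 3. Proof of Theorems 1 and 2

In all proofs we replace $X,Y,\beta$ by $X/\sqrt n$, $Y/\sigma$, $\sqrt n\beta/\sigma$. The columns then have norm at most one, the noise is standard normal, and the Lasso minimizes $\frac12\|Y-Xb\|_2^2+\tau\|b\|_1$. The rate $R_n$ becomes $\tau_0\sqrt s$.

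Let $S$ be a set of $s$ indices containing the support of $\beta$, let $T=S^c$, and put $\delta=1-\phi$. For $h\in\mathbb R^p$, write
$$H=\frac{\|h\|_2}{\sqrt s},\qquad r=\frac{\|Xh\|_2}{\sqrt s},\qquad u=\frac{\|h_S\|_1}{s},\qquad v=\frac{\|h_T\|_1}{s}.$$

### 3.1. Part I of proof: the design

**Lemma 1.** *If $X\in\mathcal D(m,\phi)$, then for all $h$ and all $x\in(0,1]$ with $x<t$,*
$$r^2\ge H^2-\delta\Big(\frac{H^2}{x}+\frac{v^2}{t-x}\Big). \tag{7}$$

*Proof.* The matrix $D=C-\phi I$ is nonnegative on $m$-sparse vectors, and $D_{kk}\le\delta$. Let $j=1+\lceil x(s-1)\rceil\le s$ and $l=m-j$. Then $l-1>s(t-x)>0$. We approximate $h_S$ by a random $j$-sparse vector and $h_T$ by an independent random $l$-sparse vector. Twice we use the elementary implication, valid for $0\le\rho<1$,
$$0\le y\le(1-\rho)a+b\quad\Longrightarrow\quad y-a\le b/(1-\rho). \tag{8}$$

If $s\ge2$, let $\xi=(s/j)h_J$, where $J$ is a uniformly random $j$-subset of $S$. Then $E\xi=h_S$. With $\rho=(s-j)/\{j(s-1)\}$,
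$$0\le E\,\xi^TD\xi=(1-\rho)h_S^TDh_S+s\rho\sum_{k\in S}D_{kk}h_k^2 .$$
By (8),
$$E\,\xi^TD\xi-h_S^TDh_S\le\delta\,\frac{s-j}{j-1}\,\|h_S\|_2^2\le\delta\Big(\frac1x-1\Big)\|h\|_2^2 .$$
If $s=1$, take $\xi=h_S$. The left side is then zero, and the final bound still holds.

Next draw $l$ indices from $T$ independently, with probabilities proportional to $|h_k|$. Let $\xi'$ be the average of the corresponding coordinate vectors, each multiplied by $\|h_T\|_1\operatorname{sign}(h_k)$. If $h_T=0$, take $\xi'=0$. Then $E\xi'=h_T$ and
$$0\le E\,\xi'^TD\xi'\le(1-1/l)\,h_T^TDh_T+\delta\|h_T\|_1^2/l .$$
By (8), $E\,\xi'^TD\xi'-h_T^TDh_T\le\delta\|h_T\|_1^2/(l-1)$.

The sum $\xi+\xi'$ is $m$-sparse, so independence gives
$$0\le E(\xi+\xi')^TD(\xi+\xi')\le h^TDh+\delta\Big(\frac1x-1\Big)\|h\|_2^2+\frac{\delta\|h_T\|_1^2}{s(t-x)} .$$
Substitute $h^TDh=\|Xh\|_2^2-\phi\|h\|_2^2$ and divide by $s$. $\square$

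Taking $x=\min\{1,t/2\}$ in (7) gives
$$r^2\ge\omega H^2+\theta(H^2-v^2),\qquad \theta=\frac{\delta}{\max\{t-1,t/2\}} . \tag{9}$$
Optimizing over $x$ gives $r^2\ge H^2F_t(v/H)$ for $h\neq0$, where $F_t=1-\delta G_t$ and, for $y\ge0$,
$$G_t(y)=\inf_{0<x\le1,\ x<t}\Big(\frac1x+\frac{y^2}{t-x}\Big)=\begin{cases}(1+y)^2/t,&y\ge t-1,\\ 1+y^2/(t-1),&y<t-1.\end{cases}$$
For $\phi<1$, the function $F_t$ is concave and strictly decreasing, and $F_t(1)=\omega$. In the setting of Theorem 2, also $F_t(0)=\psi$ and $F_t(c)=0$. Thus $F_t(y)\ge\psi(1-y/c)$ on $[0,c]$. Using $r^2\ge0$ when $v>cH$, we obtain
$$r^2\ge\psi H\,(H-v/c)\qquad\text{for all }h. \tag{10}$$

### 3.2. Part II of proof: the noise

For a Lasso solution $\hat\beta$ at penalty $\tau$, let $h=\hat\beta-\beta$ and $\Delta=(\|\beta\|_1-\|\hat\beta\|_1)/s$. The triangle inequality gives
$$\Delta\le u-v\le H-v. \tag{11}$$

**Lemma 2.** *With probability at least $1-e^{-sz^2/2}$, for all $\tau>0$,*
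$$r^2\le\tau\Delta+\tau_0v+2H+zr. \tag{12}$$

*Proof.* Let $\mathcal G$ be the closed set of all $g\in\mathbb R^n$ with
$$\sum_{k\in S}(X_k^Tg)^2+\sum_{k\in T}(|X_k^Tg|-\tau_0)_+^2\le4s .$$
A centered normal variable $Z$ of variance at most one satisfies
$$E(|Z|-\tau_0)_+^2\le e^{-\tau_0^2/2}=s/p. \tag{13}$$
By Markov's inequality, $P(\varepsilon\in\mathcal G)\ge1/2$. By Gaussian isoperimetry [10], with probability at least $1-e^{-sz^2/2}$ there is a $g\in\mathcal G$ with $\|\varepsilon-g\|_2\le z\sqrt s$. The Cauchy–Schwarz inequality then gives, for all $h$,
$$\varepsilon^TXh\le\tau_0\|h_T\|_1+2\sqrt s\,\|h\|_2+z\sqrt s\,\|Xh\|_2 .$$
The optimality condition for the Lasso is $X^T(\varepsilon-Xh)\in\tau\,\partial\|\hat\beta\|_1$. Multiplying it by $h$ gives $\|Xh\|_2^2\le\varepsilon^TXh+\tau s\Delta$. Combine the two bounds and divide by $s$. $\square$

For the rest of this section we work on the event of Lemma 2.

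### 3.3. Part III of proof: the solution path

We must show that $H\le M$ at $\tau=\hat\tau$. The following lemma restricts any solution with larger error.

**Lemma 3.** *For every $\tau>0$, if $H>M$ then*
$$\vartheta(H^2-v^2)<\tau\Delta-\tau_0(H-v). \tag{14}$$

*Proof.* Let $\eta=z/(2\mu)$, so that $\vartheta=(1-\eta)\theta$. Since $H>M\ge\mu$,
$$zr\le\eta r^2+z\mu/2\le\eta r^2+zH/2 .$$
By (9) and (12),
$$(1-\eta)\omega H^2+\vartheta(H^2-v^2)\le\tau\Delta+\tau_0v+(2+z/2)H .$$
Finally, $(1-\eta)\omega H>(1-\eta)\mu=\tau_0+2+z/2$. $\square$

The next lemma replaces the unobservable quantity $v$ by $\hat v$.

**Lemma 4.** *We have $\hat v\le v$. Moreover, suppose that $\hat v\le M$ and $\tau\Delta\le\tau'\Delta$, where $\tau'=\tau_0+\vartheta(M+\hat v)$. Then $H\le M$.*

*Proof.* Since $|S|=s$ and $\hat\beta_T=h_T$, we have $a:=v-\hat v\ge0$. Also, $s\hat v$ is at least the $\ell_1$-mass of $h_T$ outside its own $s$ largest entries. Hence $sa$ is at most the sum of those $s$ absolute entries, and $a\le\|h_T\|_2/\sqrt s$. It follows that
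$$u\le u_*:=\sqrt{H^2-a^2}\le H .$$

Suppose that $H>M$. By (11), $\tau\Delta\le\tau'(u_*-v)$. So (14) gives
$$\vartheta(H^2-v^2)<\vartheta(M+\hat v)(u_*-v).$$
Substituting $H^2=u_*^2+a^2$ and $v=\hat v+a$ turns this into
$$\vartheta\,\big\{(u_*-M)(u_*-\hat v)+a(M-\hat v)\big\}<0 .$$
We show that the expression in braces is nonnegative, which is a contradiction. This is clear unless $\hat v<u_*<M$. In that case $u_*+a\ge H>M$, and so $(M-u_*)(u_*-\hat v)\le a(M-\hat v)$. $\square$

*Proof of Theorem 1.* We first check that the path is continuous. For given $\tau>0$, all minimizers have the same fit and the same $\ell_1$-norm. Both depend continuously on $\tau$, because minimizers are locally bounded and limits of minimizers are minimizers. The solution set is the polytope of vectors with this fit and at most this $\ell_1$-norm. By Hoffman's bound [8], a nonempty polyhedron defined by fixed linear forms is Lipschitz, in Hausdorff distance, as a function of the right-hand sides. Hence the least-norm solution is continuous in $\tau$, and so are $\hat v$ and $\Delta$. As $\hat v=0$ for large $\tau$, the value $\hat\tau$ exists.

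If the second inequality in (4) is an equality at $\hat\tau$, then Lemma 4 applies with $\tau'=\hat\tau$, and we are done.

Otherwise, minimality and continuity force $\hat v(\hat\tau)=M$. Thus $\hat\tau>\tau_1:=\tau_0+2\vartheta M$. No $\tau\in[\tau_1,\hat\tau)$ satisfies (4), so $v\ge\hat v>M$ throughout this interval.

We claim that no $\tau$ in this interval has both $\Delta\ge0$ and $\tau\Delta\le\tau_1\Delta$. Otherwise (11) would give $H\ge v>M$ and $\tau\Delta\le\tau_1(H-v)$. Then (14) would give
$$\vartheta(H-v)(H+v)<2\vartheta M(H-v),$$
which is false because $H+v>2M$.

By the claim, $\Delta(\tau_1)<0$, and $\Delta$ has no zero in $[\tau_1,\hat\tau)$. Hence $\Delta(\hat\tau)\le0$, so that $\hat\tau\Delta(\hat\tau)\le\tau_1\Delta(\hat\tau)$. Lemma 4 now applies at $\hat\tau$ with $\tau'=\tau_1$. $\square$

*Proof of Theorem 2.* Let $\Lambda=\tau+2+z/2$. The hypothesis on $\tau$ gives $\tau-\tau_0\ge\Lambda/c$. We may assume that $H>\Lambda/\psi$, and we put $y=1-\Lambda/(\psi H)>0$. By (10),
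$$(\tau-\tau_0)v\ge\Lambda\{H-r^2/(\psi H)\}.$$
By (11) and (12), $r^2\le(\tau+2)H-(\tau-\tau_0)v+zr$. Together these yield
$$zH/2\le zr-yr^2\le z^2/(4y).$$
Thus $H-\Lambda/\psi=yH\le z/2$. As $\psi\le1$, we get $H\le(\tau+2+z)/\psi$. $\square$

## 4. Proof of Theorem 3

The least favorable designs have a small number of common directions through which many irrelevant predictors can jointly imitate the signal. The noise then decides which of these predictors enter the model.

### 4.1. Part I of proof: the designs

Let $N=\lfloor\min\{n/4,\,s\tau_0^3\}\rfloor$. By (6), $s\tau_0^2=o(N)$.

**Lemma 5.** *Let $p/3\le P\le p$. There are matrices $W$ with unit columns $w_1,\dots,w_P\in\mathbb R^N$ such that, uniformly over $m$-sparse $\xi$ and $y\in\mathbb R^N$,*
$$\|W\xi\|_2^2\ge(1-o(1))\|\xi\|_2^2,\qquad \max_kw_k^Ty\ge(1-o(1))\frac{\tau_0\|y\|_2}{\sqrt N}. \tag{15}$$

*Proof.* Let $w_k=g_k/\|g_k\|_2$, with independent standard normal vectors $g_k$. The singular values of a standard normal $N\times m$ matrix lie within $\sqrt m+x$ of $\sqrt N$, except with probability $2e^{-x^2/2}$ [6]. Since $m\log(ep/m)=o(N)$, a union bound gives the first property with probability tending to one. The same bound controls the norms $\|g_k\|_2$.

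Fix $\eta\in(0,1)$ and a unit vector $y$. Suppose that $g_1^Ty\in[(1-\eta/2)\tau_0,\,2\tau_0]$ and that the component of $g_1$ orthogonal to $y$ has squared norm at most $N$. Then $w_1^Ty\ge(1-\eta)\tau_0/\sqrt N$ for large $n$. These two events are independent, and for large $n$ their joint probability is at least $\pi:=(s/p)^{1-\eta/2}$.

We now use the $\epsilon$-net theorem [4, 7]. For a class of VC dimension $d$, an i.i.d. sample of size at least $\text{const}\cdot(d/\pi)\log(2/\pi)$ meets every member of probability at least $\pi$, with probability at least $1/2$. Half-spaces have $d=N+1$, so the required size is $O(p\,\tau_0^5(s/p)^{\eta/2})=o(P)$. Letting $\eta\to0$ slowly gives the second property. $\square$

Fix constants $A>0$ and $\kappa,q\ge0$. Let $s'\le s$ satisfy $m/s'\to t'<\infty$, and let $f=(1,\dots,1)^T/\sqrt{s'}\in\mathbb R^{s'}$. A *block* has $s'$ columns indexed by $S$ and $P$ columns indexed by $T$. They lie in $\mathbb R^{s'}\oplus\mathbb R\oplus\mathbb R^N$ and are given by
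$$X_S=\begin{pmatrix}\sqrt b\,(I-ff^T)+\sqrt A\,ff^T\\0\\0\end{pmatrix},\qquad X_k=\begin{pmatrix}\kappa\sqrt{A/s'}\,f\\ \sqrt{q/s'}\\ \gamma w_k\end{pmatrix}\quad(k\in T).$$
Here $b=(s'-A)/(s'-1)$ and $\gamma^2=1-(\kappa^2A+q)/s'$. All columns have unit norm, and $b,\gamma\to1$.

Our designs consist of one block, or of two blocks on disjoint rows, padded with zero rows. With two blocks, the Lasso problem separates, and $\phi_{\min}(m)$ is the smaller of the values for the blocks.

**Lemma 6.** *A block satisfies $\phi_{\min}(m)\ge\phi$ for large $n$ in either of the following cases:*

(i) *$\kappa>0$, $q>\kappa^2F_{t'}(1/\kappa)$, and $A$ is a sufficiently large constant;*

(ii) *$\kappa=q=0$ and $A>F_{t'}(0)$.*

*Proof.* For an $m$-sparse $\xi$, let $U=\sum_{k\in S}\xi_k$ and $V=\sum_{k\in T}\xi_k$. By (15) and $U^2\le s'\|\xi\|_2^2$,
$$\|X\xi\|_2^2\ge(1-o(1))\|\xi\|_2^2-Q(U,V)/s',\qquad Q(U,V)=U^2-A(U+\kappa V)^2-qV^2 .$$
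Define $\Gamma_t(U,V)=U^2G_t(|V/U|)$ for $U\ne0$, and $\Gamma_t(0,V)=V^2/t$. This function is continuous in $(t,U,V)$, homogeneous of degree two in $(U,V)$, and positive away from the origin.

If $\xi$ has $j\le s'$ nonzero entries in $S$, it has at most $m-j$ in $T$. The Cauchy–Schwarz inequality on each part gives
$$\|\xi\|_2^2\ge\Gamma_{m/s'}(U,V)/s'.$$
By compactness, it therefore suffices to show that $Q<\delta\,\Gamma_{t'}$ on the unit circle.

In case (ii), this follows from $\Gamma_{t'}\ge G_{t'}(0)U^2$ and $1-A<\delta G_{t'}(0)$. In case (i), the condition on $q$ says exactly that the inequality holds on the line $U=-\kappa V$. At every other point it holds for large $A$. The open subsets of the circle on which it holds increase with $A$ and cover the circle, so a single $A$ suffices. $\square$

### 4.2. Part II of proof: the Lasso on a block

Let $\beta$ equal a constant $B>0$ on $S$ and zero on $T$. Let $h=\hat\beta-\beta$, and put
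$$\bar u=-\frac1{s'}\sum_{k\in S}h_k,\qquad \bar v=\frac1{s'}\sum_{k\in T}h_k .$$
Note that $\|h\|_2\ge\sqrt{s'}\,|\bar u|$.

Let $\varepsilon_f$ be the component of the noise along $f$, and let $\varepsilon_0\in\mathbb R$ and $\varepsilon'\in\mathbb R^N$ be its second and third parts. Write $\hat\varepsilon=\varepsilon'-\gamma Wh_T$.

If $\|h\|_2<B$, then $\hat\beta$ is positive on $S$. Summing the optimality conditions over $S$ shows that the residual has component $\tau\sqrt{s'/A}$ along $f$. Equivalently,
$$\bar u=\kappa\bar v+\tau/A-\varepsilon_f/\sqrt{As'}. \tag{16}$$
The optimality conditions on $T$ then become
$$\gamma W^T\hat\varepsilon+\alpha\mathbf 1\in\tau\,\partial\|h_T\|_1,\qquad \alpha=\kappa\tau-q\bar v+\sqrt{q/s'}\,\varepsilon_0. \tag{17}$$

Let $\mathcal E$ be the event that
$$|\varepsilon_f|,|\varepsilon_0|\le\sqrt{s'},\qquad \|\varepsilon'\|_2^2\ge N-N^{3/4},\qquad \sum_k(|w_k^T\varepsilon'|-\tau_0)_+^2\le s\tau_0^2 .$$
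By (13) and the Markov and Chebyshev inequalities, $P(\mathcal E)\to1$. On $\mathcal E$, the last terms in (16) and (17) are $O(1)$. All estimates below are uniform over $\mathcal E$ and over $\tau$.

**Lemma 7.** *Fix $K$ and $\eta\in(0,1/2)$, and let $\rho=\min\{1,\tau/\tau_0\}$. Suppose that*
$$\|h\|_2\le K\tau_0\sqrt s<B\qquad\text{and}\qquad\tau-\alpha\le(1-2\eta)\rho\tau_0 .$$
*Then, on $\mathcal E$ and for large $n$, $\ \alpha s'\bar v\ge\eta^2\rho N/2$.*

*Proof.* By (17), $\gamma\max_kw_k^T\hat\varepsilon\le\tau-\alpha$. So (15) gives $\|\hat\varepsilon\|_2\le(1-\eta)\rho\|\varepsilon'\|_2$ for large $n$. Multiplying (17) by $h_T$ gives
$$\alpha s'\bar v=\tau\|h_T\|_1-(\varepsilon'-\hat\varepsilon)^T\hat\varepsilon .$$
On $\mathcal E$,
$$(\varepsilon'-\hat\varepsilon)^T\varepsilon'=\gamma h_T^TW^T\varepsilon'\le\tau_0\|h_T\|_1+Ks\tau_0^2 .$$
Since $\tau\ge\rho\tau_0$, these two relations imply
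$$\begin{aligned}\alpha s'\bar v+\rho Ks\tau_0^2&\ge(\varepsilon'-\hat\varepsilon)^T(\rho\varepsilon'-\hat\varepsilon)\\&\ge(\|\varepsilon'\|_2-\|\hat\varepsilon\|_2)(\rho\|\varepsilon'\|_2-\|\hat\varepsilon\|_2)\ \ge\ \eta^2\rho\|\varepsilon'\|_2^2 .\end{aligned}$$
The claim follows from $s\tau_0^2=o(N)$. $\square$

**Lemma 8.** *The following statements hold on $\mathcal E$ for large $n$.*

(i) *Let $q=0$, $0<2\eta\le\kappa<1$ and $B>K\tau_0\sqrt s$. Then $\|h\|_2>K\tau_0\sqrt s$ for all $0<\tau\le(1-2\eta)\tau_0/(1-\kappa)$.*

(ii) *Let $\kappa=1$, $q>0$, $0<\eta<1/4$ and $B>\tau_0\sqrt s/q$. Then $\|h\|_2\ge(1-4\eta)\tau_0\sqrt{s'}/q$ for all $\tau\ge\tau_0$.*

*Proof.* (i) Suppose that $\|h\|_2\le K\tau_0\sqrt s$, so that $\bar u=O(\tau_0)$. Here $\alpha=\kappa\tau$, and
$$\tau-\alpha=(1-\kappa)\tau\le(1-2\eta)\min\{\tau,\tau_0\}.$$
So Lemma 7 applies. As $\tau\le\rho\tau_0/(1-\kappa)$, it gives
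$$\kappa\bar v\ge(1-\kappa)\eta^2N/(2s'\tau_0).$$
By (16), $\bar u/\tau_0\to\infty$, a contradiction.

(ii) We may assume that $\|h\|_2\le\tau_0\sqrt s/q$, so that again $\bar u=O(\tau_0)$. Suppose that $q\bar v\le(1-3\eta)\tau_0$. Then
$$\tau-\alpha=q\bar v+O(1)\le(1-2\eta)\tau_0 .$$
In particular $\alpha>0$, and Lemma 7 gives $\alpha s'\bar v\ge\eta^2N/2$. Hence $0<\bar v=O(\tau_0)$. Now (16) gives $\tau=O(\tau_0)$, and therefore $\alpha=O(\tau_0)$. Thus $\alpha s'\bar v=O(s\tau_0^2)=o(N)$, a contradiction.

So $q\bar v>(1-3\eta)\tau_0$, and (16) gives $\bar u\ge(1-4\eta)\tau_0/q$. $\square$

### 4.3. Part III of proof: choice of the blocks

*Part (a).* Choose $q'$ with $\max\{\omega,0\}<q'<q$. Then choose $\eta>0$ so small that
$$q'>F_{t/(1-\eta)}(1)\qquad\text{and}\qquad\frac{(1-4\eta)\sqrt{1-\eta}}{q'}>\frac1q .$$
We use two blocks, which share the $p-s$ irrelevant columns equally, up to rounding.

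The first block has $s'=s-\lfloor\eta s\rfloor$, $\kappa=1$ and parameter $q'$. By Lemma 8(ii), its error is at least $\tau_0\sqrt s/q$ for all $\tau\ge\tau_0$.

The second block has $s'=\lfloor\eta s\rfloor$ and parameter $q=0$. Its $\kappa\in(0,1)$ is chosen so small that $F_{t/\eta}(1/\kappa)<0$. Apply Lemma 8(i) with $\kappa/2$ in the role of $\eta$. For all $\tau\le\tau_0$, the error then exceeds any prescribed multiple of $\tau_0\sqrt s$.

Both blocks satisfy Lemma 6(i), so (a) follows.

*Part (b).* Since $F_t(1)=\omega<0$, there is a $\kappa>1$ with $F_t(1/\kappa)<0$. Use one block with $s'=s$, this $\kappa$, and $q=0$. If $\|h\|_2<B$, then (17) gives $\kappa\tau+\gamma\max_kw_k^T\hat\varepsilon\le\tau$. This is impossible, because the maximum is nonnegative by (15). So $\|h\|_2\ge B$ for every $\tau>0$ and every realization of the noise, and $B$ is arbitrary.

*Part (c).* Use one block with $s'=s$, $q=0$ and $0<\kappa<1/c$. Lemma 6(i) applies because $F_t(1/\kappa)<0$. Take $\kappa$ close to $1/c$ and $\eta$ small, so that $(1-2\eta)/(1-\kappa)\ge L$, and apply Lemma 8(i).

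*Part (d).* Use one block with $s'=s$, $\kappa=q=0$, and a constant $A'\in(\psi,A)$ in place of $A$. Lemma 6(ii) applies. Let $B=\tau\sqrt s/A$. Either $\|h\|_2\ge B$, or (16) gives $\bar u=\tau/A'-O(1)\ge\tau/A$ on $\mathcal E$ for large $n$. In both cases $\|h\|_2\ge\tau\sqrt s/A$. $\square$

*Remark.* When $\beta$ is not identifiable, [11] takes the target to be the representation of $X\beta$ with least $\ell_1$-norm. The vectors in (a), (c) and (d) are these representations. Indeed, a null vector $h$ of any block used there satisfies either $h_S=0$, or $\|h_S\|_1\le\kappa\|h_T\|_1$ with $\kappa<1$. So the rate $R_n$ fails for $\phi\le\phi^*$ under that convention too. In (b), the target is the sparse representation.

## 5. Concluding remarks

In the regime (6), a lower bound $\phi$ on the $m$-sparse eigenvalues of a normalized design guarantees the rate $R_n$ for the Lasso exactly when $\phi>\phi^*$. The best constant obtainable by any tuning is $(1-\phi^*)/(\phi-\phi^*)$, and the rule (4) attains it. The usual level $\tau\sim\tau_0$ does not suffice in the worst case: a deterministic penalty has to be larger by the factor $c/(c-1)$.

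The results have three limitations.

- The lower bounds are asymptotic, with $\phi$ and the limit of $m/s$ held fixed, whereas the upper bounds hold for all values of the parameters.
- The rule (4) uses $\sigma$, $s$ and the pair $(m,\phi)$. We do not address adaptation to these quantities.
- Optimality is proved among Lasso estimators and over the class $\mathcal D(m,\phi)$. Other estimators can have a better dependence on $\phi$ [13], and the exact constant under an additional tight bound on $\phi_{\max}(m)$ remains open.
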